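\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sW}{\mathcal{W}}

\title{Polar curves and non-pseudoeffective tangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H\"oring, Liu and Shao determined when the tangent bundle of a del Pezzo surface, a smooth hypersurface or a del Pezzo threefold is pseudoeffective. We give a short, elementary proof of their theorems, in which every non-pseudoeffectivity statement comes from one family of polar curves. The proof also removes their generality assumption for threefolds of degree two.
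\end{abstract}

\maketitle

\section{Introduction}

The tangent bundle of a Fano manifold has ample determinant, but it may fail to have even the following weak positivity properties.

\begin{definition}
A vector bundle $E$ on a projective manifold is called pseudoeffective (resp.\ big) if the line bundle $\sO_{\PP(E)}(1)$ has this property.
\end{definition}

Del Pezzo manifolds are a natural test case. These are the projective manifolds $X$ of dimension $n \geq 2$ with $-K_X=(n-1)H$ for an ample divisor $H$. The number $d=H^n$ is the degree of $X$.

\begin{theorem} \label{thm:delpezzo}
For a del Pezzo surface or threefold $X$ of degree $d$, the following statements hold.
\begin{enumerate}[(a)]
\item If $d \leq 3$, then $T_X$ is not pseudoeffective.
\item If $d=4$, then $H^0(X,S^2T_X) \neq 0$, but $T_X$ is not big.
\item If $d \geq 5$, then $T_X$ is big.
\end{enumerate}
In particular $T_X$ is pseudoeffective exactly when some $S^mT_X$ with $m>0$ has a non-zero section.
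\end{theorem}

This is due to H\"oring, Liu and Shao \cite[Thm.1.2, Thm.1.5]{HLS}, except that in (a) they require threefolds of degree two to be general. Mallory \cite{Mal} proved independently that $T_X$ is not big for surfaces of degree at most four. Bigness has since been studied in higher dimension \cite{HL, BEHLV}, and Shao and Zhong \cite[Thm.1.7]{SZ} settled it for all del Pezzo manifolds. They record pseudoeffectivity in degree at most two as an open case. Our proof of (a) works in every dimension, so it answers this question.

We deduce (a) from a statement about hypersurfaces.

\begin{theorem} \label{thm:hypersurface}
Let $X \subset \PP^{n+1}$ be a smooth hypersurface of degree $d$ and dimension $n \geq 2$. If $d \geq 3$, then
$$
H^0\bigl(X, S^m(T_X(d-3)) \otimes \sO_X(k)\bigr)=0
\qquad \text{for all } k \geq 0 \text{ and } m> k\, d(d-1)^{n-1},
$$
and $T_X(d-3)$ is not pseudoeffective. The bundle $T_X$ is pseudoeffective exactly when $d \leq 2$.
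\end{theorem}

The case $k=0$ is \cite[Thm.1.3]{HLS}, and the last assertion is \cite[Thm.1.4]{HLS}.

In \cite{HLS}, cubic surfaces, cubics of higher dimension and the threefolds of degree one and two each need their own argument. The ingredients include the Br\"uckmann--Rackwitz vanishing theorem, the divisorial Zariski decomposition, Segre class computations, the enumerative geometry of lines and the positivity of the cotangent bundle of a quartic surface. We use none of these, and rely on two observations instead.

The first is that constant vector fields of $\C^{n+2}$ are tangent to a hypersurface $X$ along a polar curve. If the centre of the polar curve is tangent to $X$, one of these fields has a zero on the curve, and this forces symmetric tensors to vanish on a lift of the curve to $\PP(T_X)$. A dimension count shows that the lifts are dense. The second is that $T_X(d-3) \cong \Omega_X^{n-1}((n-1)H)$, while on a del Pezzo manifold the right-hand side is the tangent bundle. Forms pull back, and every del Pezzo manifold of degree one or two is covered by a smooth hypersurface.

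Both observations have precedents. For $n=2$, polar curves are the fibres of the tangent map used by Bogomolov and De Oliveira \cite[Thm.B]{BDO} to prove the case $k=0$, and polar curves with general centre appear as destabilising curves on quartic surfaces in \cite[Prop.4.3]{GO}. Vector fields are rewritten as $(n-1)$-forms in \cite[Sect.4.1]{HLS}. Finite covers are used in \cite[Sect.4]{SZ}, where positivity is transported in the opposite direction, from the cover to the base. Our proofs of (b) and (c) use explicit tensors, whose sources are given in Subsections \ref{sub:four} and \ref{sub:five}.

\section{Notation and basic facts}

The ground field is $\C$. For a vector bundle $E$ on a projective manifold $X$, we write $\pi \colon \PP(E) \to X$ for the bundle of one-dimensional quotients and $\zeta$ for its tautological class. We omit $\pi^*$ in front of divisors. For a divisor $D$ on $X$, we abbreviate $(S^mE) \otimes \sO_X(D)$ to $S^mE(D)$. Its sections are those of $m\zeta+D$.

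\subsection{Symmetric tensors}

The following criteria are standard, compare \cite[Sect.2.1]{HLS}.

\begin{lemma} \label{lem:criteria}
Let $E$ be a vector bundle and $H$ an ample divisor on $X$.
\begin{enumerate}[(a)]
\item Suppose that there is a number $N$ such that $H^0(X,S^mE(kH))=0$ for all positive integers $m,k$ with $m>Nk$. Then $E$ is not pseudoeffective.
\item If $H^0(X,S^mE(-B)) \neq 0$ for some $m>0$ and some big divisor $B$, then $E$ is big.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an integer $c>0$ such that $\zeta+cH$ is ample. If $\zeta$ is pseudoeffective, then $m\zeta+cH$ is big for every $m \geq 1$, so it has an effective multiple. Taking $m>Nc$ gives (a). For (b), choose $j>0$ such that $|jB-cH| \neq \emptyset$. Then
$$
(jm+1)\zeta=(\zeta+cH)+j(m\zeta-B)+(jB-cH)
$$
is the sum of an ample class and an effective class.
\end{proof}

Let $n=\dim X \geq 2$. A point of $\PP(T_X)$ is a pair $(x,W)$, where $W \subset T_{X,x}$ is a hyperplane. These hyperplanes form a subbundle $\sW \subset \pi^*T_X$ with
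\begin{equation} \label{eq:W}
c_1(\sW)=-K_X-\zeta.
\end{equation}
Given an ample divisor $H$, we set
$$
E_X := \Omega_X^{n-1}((n-1)H) \cong T_X(K_X+(n-1)H).
$$
Thus $E_X \cong T_X$ for a del Pezzo manifold, and $E_X \cong T_X(d-3)$ for a hypersurface of degree $d$ with its hyperplane class.

The dual of $E_X$ is $\bigwedge^{n-1}(T_X(-H))$. Hence a section $s$ of $S^mE_X(kH)$ is a map
$$
s \colon \textstyle\bigwedge^{n-1}(T_X(-H)) \longrightarrow \sO_X(kH)
$$
which is a homogeneous polynomial of degree $m$ on each fibre. We denote by $Z(s) \subset \PP(T_X)$ the closed set of pairs $(x,W)$ such that $s$ vanishes on the line $\bigwedge^{n-1}(W(-H))$. If $s \neq 0$, then $\dim Z(s) \leq 2n-2$.

\subsection{Classification of del Pezzo manifolds} \label{sub:classification}

We use the following classical description of a del Pezzo manifold $X$ of dimension $n$ and degree $d$. See \cite[Ch.8]{Dol} for $n=2$, and \cite[(8.11)]{Fuj}, \cite[Ch.3]{IP} for $n \geq 3$.
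\begin{itemize}
\item If $d=1$, the ring $\bigoplus_j H^0(X,jH)$ has generators $x_1,\ldots,x_n,y,z$ of degrees $1,\ldots,1,2,3$ and one relation $z^2=y^3+f_4(x)y+f_6(x)$. In particular $|2H|$ and $|3H|$ have no base points.
\item If $d=2$, then $X$ is a double cover $y^2=f_4(x_0,\ldots,x_n)$ of $\PP^n$ branched along a smooth quartic, and $H$ is the pull-back of a hyperplane.
\item If $d=3$ (resp.\ $d=4$), then $|H|$ embeds $X$ as a cubic hypersurface (resp.\ a complete intersection of two quadrics).
\item If $n=2$ and $d=5$, then $X$ is the blow-up of $\PP^2$ in four general points. This surface has a birational morphism onto every del Pezzo surface of larger degree.
\item If $n=3$ and $d=5$, then $X$ is a transverse intersection of $\mathrm{Gr}(2,5) \subset \PP^9$ with a $\PP^6$. If $n=3$ and $d \geq 6$, then $X$ is $\PP(T_{\PP^2})$, $(\PP^1)^3$, $\PP^3$ or the blow-up of $\PP^3$ in a point.
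\end{itemize}

\section{Symmetric tensors on hypersurfaces}

\subsection{Polar curves with tangent centre}

Let $X=\{F=0\} \subset \PP^{n+1}$ be a smooth hypersurface of degree $d \geq 3$, with $n \geq 2$. We write $\TT_x \subset \PP^{n+1}$ for the tangent hyperplane at $x \in X$. The Gauss map $x \mapsto \TT_x$ is finite, since it is given by forms of degree $d-1>0$ without a common zero.

For a linear subspace $\Lambda \subset \PP^{n+1}$ of dimension $n-2$, consider the polar locus
$$
P_\Lambda := \{ x \in X \mid \Lambda \subset \TT_x \}.
$$
If the vectors $p_1,\ldots,p_{n-1} \in \C^{n+2}$ span $\Lambda$, then $P_\Lambda$ is cut out on $X$ by the $n-1$ derivatives $\partial_{p_i}F$. We will take $\Lambda$ tangent to $X$, so we set
$$
J := \{ (y,\Lambda) \mid y \in X, \ y \in \Lambda \subset \TT_y \}.
$$
This is the Grassmann bundle of $(n-2)$-dimensional subspaces of $T_X$. It is irreducible of dimension $n+2(n-2)=3n-4$. For $n=2$ we simply have $\Lambda=\{y\}$.

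\begin{lemma} \label{lem:polar}
For general $(y,\Lambda) \in J$, the set $P_\Lambda \cap \TT_y$ is finite.
\end{lemma}

\begin{proof}
By semicontinuity of the fibre dimension it is enough to find one such pair. Let $y \in X$ be very general. Then every line $l \subset X$ through $y$ is free, i.e.\ $N_{l/X}$ is globally generated \cite[Prop.4.14]{Deb}. For such a line
$$
h^0(l,N_{l/X}(-y))=\deg N_{l/X}=n-d \leq n-3,
$$
so the lines in $X$ through $y$ cover a set of dimension at most $n-2$.

We claim that the set
$$
B := \{ x \in X \cap \TT_y \mid y \in \TT_x \}
$$
has dimension at most $n-2$. Otherwise it has a component $Y$ of dimension $n-1$. At a general point $x \in Y$ we have $\TT_x \neq \TT_y$, so the embedded tangent space of $Y$ is $\TT_x \cap \TT_y$, which contains $y$. By generic smoothness, the projection of $Y$ from $y$ has fibres of positive dimension. Thus $Y$ is a union of lines through $y$, a contradiction.

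The derivatives $\partial_pF$ with $[p] \in \TT_y$ form a linear system on $X$ whose base locus is the finite set $\{x \mid \TT_x=\TT_y\}$. Hence $n-2$ general members $\partial_{p_2}F,\ldots,\partial_{p_{n-1}}F$ cut $B$ in a finite set. This set is $P_\Lambda \cap \TT_y$ for $\Lambda=\langle y,[p_2],\ldots,[p_{n-1}] \rangle$.
\end{proof}

\subsection{The vanishing theorem}

\begin{proof}[Proof of Theorem \ref{thm:hypersurface}]
Assume that $d \geq 3$, and set $N=d(d-1)^{n-1}$. Let $s$ be a section of $S^mE_X(kH)$, where $k \geq 0$ and $m>kN$. We show that $s=0$. We write the points of $\PP(T_X)$ as pairs $(x,L)$, where $L$ is a linear space of dimension $n-1$ with $x \in L \subset \TT_x$.

\smallskip
{\em Step 1. Vanishing along a polar curve.}
Let $(y,\Lambda) \in J$ be general. The set $P_\Lambda$ contains $y$ and is defined on $X$ by $n-1$ equations of degree $d-1$. By Lemma \ref{lem:polar} it meets the hyperplane $\TT_y$ in a finite set, so it has pure dimension one. Let $C$ be an irreducible component through $y$. Then $C \not\subset \TT_y$, and $H \cdot C \leq N$ by B\'ezout's theorem.

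Choose vectors $p_1,\ldots,p_{n-1}$ spanning $\Lambda$, with $[p_1]=y$. The fibre of $T_{\PP^{n+1}}(-1)$ at $x$ is $\C^{n+2}/\C x$, so each $p_i$ defines a section $v_i$ of this bundle, and $v_1(y)=0$. By definition of $P_\Lambda$, the restrictions of the $v_i$ to $C$ take values in $T_X(-H)$. Thus
$$
w := v_1 \wedge \cdots \wedge v_{n-1}
$$
is a section of $\bigwedge^{n-1}(T_X(-H))|_C$ that vanishes at $y$. On the normalisation of $C$, the section $s(w)$ of $\sO(kH)$ therefore has a zero of order at least $m$. This line bundle has degree at most $kN<m$, so $s(w)=0$.

If $x \in C \setminus \TT_y$, then $x \notin \Lambda$, and the $v_i(x)$ give a basis of the tangent space of $\langle x,\Lambda \rangle$ at $x$. Hence
\begin{equation} \label{eq:inZ}
(x,\langle x,\Lambda \rangle) \in Z(s) \qquad \text{for all } x \in C \setminus \TT_y.
\end{equation}

\smallskip
{\em Step 2. A dimension count.}
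Consider the locally closed set
$$
I := \{ (y,\Lambda,x) \in J \times X \mid x \in P_\Lambda \setminus \TT_y, \ (x,\langle x,\Lambda \rangle) \in Z(s) \}.
$$
By \eqref{eq:inZ}, its fibre over a general point of $J$ has positive dimension. So $\dim I \geq 3n-3$.

Suppose that $(y,\Lambda,x)$ lies in the fibre of the natural map $I \to Z(s)$ over $(x,L)$. Since $x \notin \TT_y$, we have $L \not\subset \TT_y$. It follows that $\Lambda=L \cap \TT_y$, so the triple is determined by the point $y \in L \cap X$. It also follows that $L \not\subset X$, so $\dim (L \cap X)=n-2$. Thus all the fibres have dimension at most $n-2$, and
$$
\dim Z(s) \geq (3n-3)-(n-2)=2n-1.
$$
This shows that $s=0$.

\smallskip
{\em Step 3. Pseudoeffectivity.}
By Lemma \ref{lem:criteria}(a), the bundle $E_X \cong T_X(d-3)$ is not pseudoeffective. As $d-3 \geq 0$, neither is $T_X$. If $d \leq 2$, then $X$ has non-zero vector fields, so $T_X$ is pseudoeffective.
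\end{proof}

\section{Del Pezzo manifolds}

\subsection{Degree at most three}

\begin{proposition} \label{prop:three}
Let $X$ be a del Pezzo manifold of dimension $n \geq 2$ and degree $d \leq 3$. Then $T_X$ is not pseudoeffective.
\end{proposition}

\begin{proof}
We claim that there are a smooth hypersurface $Y \subset \PP^{n+1}$ of degree $e \geq 3$ and a finite surjective morphism $f \colon Y \to X$ with $f^*\sO_X(H) \cong \sO_Y(1)$. Granting this, the pull-back of forms is a map $f^*E_X \to E_Y$ which is generically an isomorphism. Since $E_X \cong T_X$, we obtain injections
$$
H^0(X,S^mT_X(kH)) \hookrightarrow H^0(Y,S^mE_Y \otimes \sO_Y(k)).
$$
By Theorem \ref{thm:hypersurface} the target is zero for $k \geq 0$ and $m>k\,e(e-1)^{n-1}$, so Lemma \ref{lem:criteria}(a) applies.

\smallskip
{\em Proof of the claim.}
For $d=3$ take $Y=X$. For $d=2$ substitute $y=u^2$, which gives the smooth quartic $Y=\{u^4=f_4(x)\}$.

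For $d=1$ let $A=\bigoplus_j H^0(X,jH)$. Replace the generators $y$ and $z$ by general elements of $A_2$ and $A_3$, and write the relation as $F(x,y,z)=0$. By Bertini's theorem, the divisors of $y$ and $z$ on $X$ are smooth and meet transversally. The same holds on $\operatorname{Spec} A \setminus \{0\}$, which is the $\C^*$-bundle over $X$ associated to $H$. Let
$$
Y=\{F(x,u^2,v^3)=0\} \subset \PP^{n+1}.
$$
The punctured cone over this sextic is obtained from $\operatorname{Spec} A \setminus \{0\}$ by extracting a square root of $y$ and a cube root of $z$, so it is smooth. The map $(x,u,v) \mapsto (x,u^2,v^3)$ between the two $\C^*$-bundles is finite, surjective and equivariant. Hence it induces the required morphism $f$.
\end{proof}

\subsection{Degree four} \label{sub:four}

The next statement is known in every dimension by \cite{BEHLV}, where both the tensor $\theta$ below and the double cover of a quadric appear. Step 3 adapts the subtraction argument given for surfaces in \cite[Sect.3.2]{HLS}.

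\begin{proposition} \label{prop:four}
Let $X \subset \PP^{n+2}$ be a smooth complete intersection of two quadrics, with $n \geq 2$. Then $H^0(X,S^2T_X) \neq 0$, and $T_X$ is not big.
\end{proposition}

\begin{proof}
The pencil of quadrics can be diagonalised with distinct eigenvalues \cite[Prop.2.1]{Rei}, so we can write the equations of $X$ as
$$
\sum_{i=1}^{n+2} x_i^2=0, \qquad x_0^2=\sum_{i=1}^{n+2} a_ix_i^2
$$
with distinct $a_i$. Forgetting $x_0$ defines a double cover $\mu \colon X \to Q$ of a smooth quadric $Q \subset \PP^{n+1}$. Its ramification divisor $R=\{x_0=0\}$ is a smooth complete intersection of positive dimension, hence irreducible. The form $b(u,v)=\sum u_iv_i$ induces a non-degenerate form on $T_Q(-1)$, whose fibre at $z$ is $z^\perp/\C z$.

\smallskip
{\em Step 1. A divisor $D \in |2\zeta|$ all of whose components dominate $X$.}
Pull $b$ back to $T_X(-H)$ by $d\mu$, and let $\theta$ be the discriminant of its restriction to $\sW(-H)$. By \eqref{eq:W} we have $c_1(\sW(-H))=-\zeta$, so $\theta$ is a section of $2\zeta$.

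For $x \notin R$ the form on $T_{X,x}$ is non-degenerate. So $\theta(x,W)=0$ if and only if $W=u^\perp$ for an isotropic vector $u \neq 0$. In particular $\theta$ does not vanish identically on $\pi^{-1}(x)$. Since the $a_i$ are distinct, there is a point $x \in R$ with $\sum a_i^2x_i^2 \neq 0$. At this point $d\mu$ maps $T_{R,x}$ isomorphically onto the orthogonal complement of the non-isotropic vector $(a_ix_i)_i$. Hence $\theta(x,T_{R,x}) \neq 0$. Thus the divisor $D$ of $\theta$ does not contain the preimage of any prime divisor of $X$.

\smallskip
{\em Step 2. Every $(x,W) \in D$ with $x \notin R$ lies on a curve $C$ with $\zeta \cdot C \leq 0 < H \cdot C$.}
Write $W=u^\perp$ with $u$ isotropic. Then $d\mu(u)$ is tangent to a line $l \subset Q$. The inclusion
$$
\sO_l(1) \cong T_l(-1) \subset T_Q(-1)|_l \overset{b}{\cong} \Omega_Q(1)|_l
$$
defines a section of $\Omega_Q|_l$ whose kernel at $\mu(x)$ is $d\mu(W)$. Let $g \colon C \to X$ be the normalisation of the component of $\mu^{-1}(l)$ through $x$. The section pulls back to a map $g^*T_X \to \sO_C$ with kernel $W$ at $x$. Its image is a line bundle of degree at most zero, and this quotient of $g^*T_X$ defines the required lift of $C$ to $\PP(T_X)$.

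\smallskip
{\em Step 3. Conclusion.}
Suppose that $\zeta$ is big. By Kodaira's lemma there is a divisor $\Gamma \in |m\zeta-H|$ for some $m>0$. Let $t \geq 0$ be the largest rational number such that
$$
\Gamma' := \Gamma-tD \equiv (m-2t)\zeta-H
$$
is effective. Restricting to a general fibre of $\pi$ gives $m-2t \geq 0$. By maximality of $t$, some component of $D$ is not in the support of $\Gamma'$. By Step 1, we can apply Step 2 to a general point of this component. The resulting curve $C$ is not contained in the support of $\Gamma'$, yet $\Gamma' \cdot C<0$. This is impossible.
\end{proof}

\subsection{Degree at least five} \label{sub:five}

For the quintic surface we use the five conic bundles, as in \cite[Sect.3.3]{HLS}. For the quintic threefold, the class $3\zeta-H$ is obtained in \cite[Sect.5.1]{HLS} from the family of lines. Here it is the class of a $3 \times 3$ determinant.

\begin{proposition} \label{prop:five}
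Let $X$ be a del Pezzo surface or threefold of degree $d \geq 5$. Then $T_X$ is big.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:criteria}(b) it suffices to find a non-zero section of $S^mT_X(-B)$ with $m>0$ and $B$ big.

\smallskip
{\em 1st case. Surfaces.}
Let $d=5$. Denote by $h$ the pull-back of a line and by $e_1,\ldots,e_4$ the exceptional curves. The classes $C_i=h-e_i$ for $i \leq 4$ and $C_5=2h-\sum e_i$ define five fibrations $X \to \PP^1$. Their differentials are non-zero sections of $\Omega_X(2C_i) \cong T_X(K_X+2C_i)$. Since $\sum C_i=-2K_X$, their product is a non-zero section of $S^5T_X(K_X)$. If $X \to X'$ is a birational morphism onto a smooth surface, we obtain a section of $S^5T_{X'}(K_{X'})$ outside a finite set, and it extends to $X'$. This covers $d \geq 6$.

\smallskip
{\em 2nd case. Threefolds of degree five.}
Let $\sU$ and $\sQ$ be the tautological subbundle and quotient bundle on $G=\mathrm{Gr}(2,5)$, so that $T_G=\mathcal{H}om(\sU,\sQ)$. The quadratic map $\varphi \mapsto \wedge^2\varphi$ defines a linear map
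$$
S^2T_G \longrightarrow \sN := \mathcal{H}om(\wedge^2\sU,\wedge^2\sQ).
$$
The bundle $\sN$ has rank three and $c_1(\sN)=5H$. Write $X=G \cap M$ with $M \cong \PP^6$. On $\PP(T_X)$ we get a map $S^2\sW \to \pi^*\sN$ between bundles of rank three. By \eqref{eq:W}, its determinant $\delta$ is a section of
$$
5H-3(2H-\zeta)=3\zeta-H.
$$
Consider the triples $(x,W,M)$, where $x \in G$, the subspace $W \subset T_{G,x}$ has dimension two, and $M$ is a $\PP^6$ through $x$ with $W \subset T_{M,x}$. They form an irreducible variety, which dominates the Grassmannian of all $M$. Bijectivity of $S^2W \to \sN_x$ is an open condition on this variety. It holds for the space $W$ of matrices
$$
\begin{pmatrix} \alpha & \beta & 0 \\ 0 & \alpha & \beta \end{pmatrix},
$$
whose minors are $\alpha^2,\alpha\beta,\beta^2$. Hence $\delta \neq 0$ for general $M$. By semicontinuity $H^0(X,S^3T_X(-H)) \neq 0$ for every $M$ transverse to $G$.

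\smallskip
{\em 3rd case. Threefolds of degree at least six.}
On $\PP(T_{\PP^2})$ the relative tangent bundles of the two maps to $\PP^2$ have product $\sO_X(H)$, which gives a section of $S^2T_X(-H)$. In the same way the three rulings of $(\PP^1)^3$ give a section of $S^3T_X(-2H)$. Finally, the radial vector field of $\C^3$ extends to $\PP^3$, vanishes on the plane at infinity, and lifts to the blow-up of the origin. So in the two remaining cases we take $m=1$, and for $B$ this plane or its pull-back.
\end{proof}

\subsection{Proof of the main statement}

\begin{proof}[Proof of Theorem \ref{thm:delpezzo}]
In view of Subsection \ref{sub:classification}, statements (a), (b) and (c) are Propositions \ref{prop:three}, \ref{prop:four} and \ref{prop:five}. For $d \geq 4$ we have exhibited a non-zero section of some $S^mT_X$ with $m>0$. For $d \leq 3$ there is none, since it would make $T_X$ pseudoeffective.
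\end{proof}

\end{document}
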